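# Interface length sets the limits of stress relief in two-component elastic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Kim, Clare and Holmes-Cerfon suggest that roughening, partitioning or grading a stiff, prestressed region of a triangular spring network lowers its stress. We prove how much these operations can achieve, for every shape and stiffness ratio, in the harmonic approximation. For uncorrelated prestress, the reduction in mean-square stress is bounded above and below by multiples of the number of interface bonds. We solve the straight interface exactly. At a stiffness ratio of ten, no shape gains even 4% more per interface bond. For correlated prestress, we determine the least stress attainable with a given amount of interface, up to universal factors. Subdivision stops paying at a piece size of order $\xi(k_{\rm out}/k_{\rm in})^2$, where $\xi$ is the correlation length. Finally, under uncorrelated prestress, neither shape nor grading changes the leading-order peak stress unless the interface is extensive.

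## I. Introduction

A growing tissue or a cooling printed part is made of elements whose natural sizes do not fit together. Motion removes some of this misfit, and the rest remains as stress. Soft material next to a stiff region allows more motion, so the layout of the two components matters.

Kim, Clare and Holmes-Cerfon [1] studied this effect in a triangular spring network with random rest lengths inside a stiff inclusion. From simulations of selected shapes, they concluded that interface bonds relieve stress, that partitioning helps with diminishing returns, and that grading lowers the peak. Three questions remain. How much can one interface bond relieve? What is the best design among all shapes? How does the answer depend on stiffness contrast and prestress correlations?

Earlier theory covers limiting cases. Thorpe and Garboczi [2] solved the triangular network with length mismatch for equal stiffnesses, and treated unequal ones by effective-medium theory. For a free truss, the Maxwell–Calladine count [3] gives the number of self-stresses. This number is the trace of the redundancy matrix, which converts misfit into strain [4]. Treibergs, Cherkaev and Krtolica [5] counted self-stresses in triangulated domains using local "wagon wheels," which also appear in Ref. [6].

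Here we answer the three questions for arbitrary inclusions at finite contrast. We use the spectral representation of Bergman and Kantor [7] and the wheels of Refs. [5,6]. The new results are two-sided bounds over all shapes, an exact interface coefficient, and the optimal scaling laws for correlated prestress. No simulations are used.

## II. Model

### A. Node and bond classification

Take the infinite triangular lattice with unit spacing. The inclusion $\Omega$ is any nonempty finite set of $N$ nodes, each with at least one neighbor in $\Omega$. It may have holes and many components.

- *Interior bonds* have both ends in $\Omega$. They form a set $I$ of size $M$ and have stiffness $k_{\rm in}$.
- *Interface bonds* have exactly one end in $\Omega$. There are $B$ of them.
- All bonds outside $I$ have stiffness $k_{\rm out}=\epsilon k_{\rm in}$, with $0<\epsilon\le1$.

Counting bond ends gives $6N=2M+B$.

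### B. Prestress models

As in Ref. [1], interior rest lengths are shifted by centered Gaussian variables $\delta_b$ with covariance $\beta^2\Gamma$.

*Uncorrelated.* $\Gamma$ is the identity.

*Correlated.* $\Gamma_{bb'}=\exp(-|R_b-R_{b'}|/\xi)$, where $R_b$ is the bond midpoint and $\xi\ge1$.

We minimize $\frac12\sum_b k_b(e_b-\delta_b)^2$ over compatible elongations $e$. These are the $\ell^2$ limits of linearized elongations of finitely supported displacements. The bond stress is $t_b=k_b(e_b-\delta_b)$. Our main quantity is

$$S(\Omega)=\frac{1}{Mk_{\rm in}^2\beta^2}\sum_{b\in I}\langle t_b^2\rangle ,$$

where brackets denote the disorder average. We set $k_{\rm in}=\beta=1$ unless stated otherwise. The letters $c,C$ denote positive universal constants, and $X\asymp Y$ means $cY\le X\le CY$.

### C. Separating geometry from stiffness

Let $P$ be the orthogonal projector onto self-stresses, that is, tensions in balance at every node. Its kernel is the compatible space.

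Let $a_1,a_2,a_3$ be unit bond vectors with sum zero. Put $\alpha_j=q\cdot a_j/2$, $s_j=\sin\alpha_j$ and $c_j=\cos\alpha_j$. With phases taken at bond midpoints, a displacement $Ue^{iq\cdot x}$ gives elongations $2is_j\,a_j\cdot U$. Off the reciprocal lattice, these fill the plane orthogonal to

$$y=(s_2s_3,\ s_3s_1,\ s_1s_2).$$

Hence $P$ has symbol $yy^T/D$, with $D=|y|^2$. The symbol has unit trace, so symmetry gives the known value $P_{bb}=1/3$ [8].

Put $\Delta=\frac12\sum_j s_j^2$. Since $\sum_j\alpha_j=0$, the addition formulas give

$$\sum_j c_jy_j=c_1c_2c_3-1=-\Delta,\qquad D=\Delta^2+(s_1s_2s_3)^2. \tag{1}$$

Thus $D\ge c\|q\|^4$, where $\|q\|$ is the distance to the reciprocal lattice. Also $D\ge3(s_1s_2s_3)^2$, so $\frac23D\le\Delta^2\le D$.

Let $J$ map a function $\theta$ on nodes to its average over the two ends of each bond. Its symbol is $(c_1,c_2,c_3)$, so

$$\tfrac23\|\theta\|^2\le\|PJ\theta\|^2\le\|\theta\|^2. \tag{2}$$

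Let $\chi$ restrict to $I$, and define the $M\times M$ matrix $A=\chi P\chi$. It depends only on the geometry, with $0\le A\le1$ and $\operatorname{Tr}A=M/3$. The conditions $Pe=0$ and $Pt=t$ give $t-(1-\epsilon)P\chi t=-\epsilon P\delta$. Therefore

$$\chi t=-f(A)\delta,\qquad f(\lambda)=\frac{\epsilon\lambda}{1-(1-\epsilon)\lambda},\qquad S=\frac{\operatorname{Tr}[\Gamma g(A)]}{M}, \tag{3}$$

where $g=f^2$. On $[0,1]$, $g$ is convex and $\epsilon\lambda\le f(\lambda)\le\lambda$.

The eigenvectors of $A$ with eigenvalue one are the self-stresses supported in $I$. Let $\Pi$ project onto them. Their number is [3]

$$N_s=M-2N+N_0=\frac{M-B}{3}+N_0, \tag{4}$$

where $N_0$ counts the zero modes of the free inclusion. These self-stresses are orthogonal to every compatible elongation, so $\Pi t=-\Pi\delta$ and

$$MS\ge\operatorname{Tr}(\Gamma\Pi). \tag{5}$$

This bound holds whatever surrounds the inclusion, including graded layers and clamped or periodic outer boundaries.

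## III. Results

### A. Uncorrelated prestress

**Theorem 1.** *For uncorrelated prestress, every inclusion satisfies*

$$\frac{B}{270M}\le\frac13-S\le\gamma_*\min\Big(1,\frac BM\Big),\qquad \gamma_*=\frac13-\Big(\frac{\epsilon}{2+\epsilon}\Big)^2. \tag{6}$$

*The minimum of $S$ over all shapes is $\epsilon^2/(2+\epsilon)^2$, attained by a single stiff bond.*

*Proof.* Put $h(\lambda)=\lambda-g(\lambda)$, so that $M(\frac13-S)=\operatorname{Tr}h(A)$. The function $h$ is concave and vanishes at 0 and 1. It increases on $[0,\frac13]$, because $g'(\frac13)=18\epsilon^2/(2+\epsilon)^3\le\frac23$.

Let $V$ be the span of the eigenvectors of $A$ with eigenvalues in $(0,1)$. Suppose that $v\in V$ and that $Pv$ vanishes on all interface bonds. Then $Av=\chi Pv$ is in balance by itself. It lies both in $V$ and in the eigenspace of eigenvalue one, so $v=0$. Hence $\dim V\le m:=\min(B,M)$.

By Eq. (4), the eigenvalues on $V$ sum to $M/3-N_s\le m/3$. Pad them with zeros to a list of length $m$. Jensen's inequality gives $\operatorname{Tr}h(A)\le m\,h(\frac13)=m\gamma_*$. A single bond has $A=\frac13$ and gives equality.

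For the other inequality, $h(\lambda)\ge\lambda(1-\lambda)$ gives

$$\operatorname{Tr}h(A)\ge\sum_{b\in I,\ b'\notin I}P_{bb'}^2 .$$

At a node $x$, let $\sigma$ be the indicator of its six bonds (spokes), and $r$ that of the surrounding hexagon (rim). The wheel $\sigma-r$ is a self-stress, so $(\sigma-r,P\sigma)=6$. Since $\sigma=2J1_x$, Eq. (2) gives $(\sigma,P\sigma)\le4$. Hence $(r,P\sigma)\le-2$. By symmetry and Cauchy–Schwarz, each rim bond $b$ satisfies

$$\sum_{b'\ \rm spoke}P_{bb'}^2\ge\frac16\cdot\frac19=\frac1{54}.$$

Let $L$ count the elementary triangles with exactly two nodes in $\Omega$. Apply the last inequality at the third node of each. Its spokes lie outside $I$, and no pair $(b,b')$ is counted twice. Thus $\operatorname{Tr}h(A)\ge L/54$.

Finally, the interface bonds at each node of $\Omega$ form runs of at most five consecutive bonds. Each run is flanked by two of the $L$ triangles, and each such triangle flanks two runs. There are therefore $L$ runs, and $B\le5L$. ∎

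The constant $1/270$ is not optimized. The constant $\gamma_*$ is nearly attained by straight interfaces when the contrast is high.

**Theorem 2.** *Let $\Omega$ consist of the nodes of a fixed lattice polygon, with sides along lattice rows, dilated by an integer $n\to\infty$. For uncorrelated prestress,*

$$S=\frac13-\big(\gamma+o(1)\big)\frac BM,\qquad \gamma=\frac13-\frac1{2\pi}\int_0^\pi\big[g(\lambda_+)+g(\lambda_-)\big]\,dq. \tag{7}$$

*Here $\lambda_\pm(q)$ are the roots of*

$$(2\rho^2-\rho+2)\lambda^2-(\rho^2-\rho+3)\lambda+\frac{\rho+1}{\rho^2+\rho+1}=0, \tag{8}$$

*and $\rho\ge1$ solves $\rho+\rho^{-1}=\frac12\big(1+\sqrt{17-8\cos q}\big)$. Moreover,*

$$\frac13-\frac{2\epsilon^2}{(1+2\epsilon)^2}\le\gamma\le\gamma_*. \tag{9}$$

The proof is in Appendix A. At $\epsilon=0.1$, the main value used in Ref. [1], Eq. (9) gives $0.319<\gamma\le\gamma_*<0.332$ and $\gamma_*/\gamma<1.04$. No roughening, perforation or partition relieves 4% more per interface bond than a straight side does.

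### B. Correlated prestress and optimal partitioning

Fix an interface budget through a length $\ell$, and define

$$S_{\min}(\ell)=\inf\{S(\Omega):B\le M/\ell\}.$$

For compact pieces, $M/B$ is proportional to the piece size.

The covariance has the spectral representation

$$e^{-|z|/\xi}=\int_{\mathbb R^2}e^{iq\cdot z}\,d\mu,\qquad d\mu=\frac{\xi^2\,d^2q}{2\pi(1+\xi^2|q|^2)^{3/2}}.$$

The mean-square stress of an unbounded stiff lattice is therefore

$$S_\infty=\sum_{b'}P_{bb'}\Gamma_{bb'}=\frac13\int\psi\,d\mu,\qquad \psi(q)=\frac{(y_1+y_2+y_3)^2}{D}\le3 .$$

**Theorem 3.** *Uniformly in $0<\epsilon\le1$ and $\xi\ge1$,*

$$S_{\min}(\ell)\asymp\epsilon^2+\min(1,\ell/\xi)\qquad(\ell\ge2), \tag{10}$$

$$S_\infty-S_{\min}(\ell)\asymp\xi/\ell\qquad(\ell\ge\xi). \tag{11}$$

*Every inclusion satisfies $S\ge S_\infty-C\xi B/M$.*

Counting modes is not enough here. The largest eigenvalue of $\Gamma$ can be of order $\xi^2$, so counting would allow a relief of order $\xi^2$ per interface bond. The following lemma gives the correct order $\xi$, with no regularity assumption on the shape. Its proof uses lattice segments that avoid the interface. A related idea underlies Korn inequalities for cracked bodies [9].

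**Lemma.** *Let $E_q(b)=e^{iq\cdot R_b}$. There is a universal $C_0$ such that, for every $\Omega$ and every $q$ off the reciprocal lattice,*

$$\|\Pi E_q\|^2\ge\frac{\psi(q)}{3}\Big(M-\frac{C_0B}{\|q\|}\Big). \tag{12}$$

*Proof.* Put $Y_q(b)=y_je^{iq\cdot R_b}$ on bonds of direction $j$. The wave $E_q-(\sum_jy_j/D)Y_q$ is the elongation of a displacement wave, so $\Pi$ annihilates it. Hence $\|\Pi E_q\|^2=\psi\|\Pi Y_q\|^2/D$.

Let $w_x^n$ be the wheel of radius $n$ at $x$. It has tension $+1$ on six straight spokes of length $n$, and $-1$ on the hexagon joining their tips. It is a self-stress with $12n$ bonds, and each bond lies in $4n$ such wheels.

Consider $\sum_xe^{iq\cdot x}w_x^n$ on a bond $b$ of direction 1. The bond lies in $n$ straight segments of length $n$. Each segment is a spoke of two wheels and a side of two others. The sum is therefore

$$e^{iq\cdot R_b}\,\frac{\sin n\alpha_1}{\sin\alpha_1}\big[2\cos n\alpha_1-2\cos n(\alpha_2-\alpha_3)\big].$$

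The bracket equals $-4\sin n\alpha_2\sin n\alpha_3$. The other directions are alike, so

$$\sum_xe^{iq\cdot x}w_x^n=-4F_nY_q,\qquad F_n=\prod_{j}\frac{\sin n\alpha_j}{\sin\alpha_j}. \tag{13}$$

Choose $n=\lceil1/\|q\|\rceil$. Either $n=1$ or $n\|q\|<2$, and in both cases $|F_n|\ge(n\sin1)^3$.

In this expansion of $Y_q$, keep only the wheels contained in $I$. The result $\tau$ satisfies $\Pi\tau=\tau$. A discarded wheel that meets $I$ is connected and has a node outside $\Omega$, so it contains an interface bond. There are at most $4nB$ such wheels.

If $m_b$ of them pass through $b$, then $m_b\le4n$ and $\sum_bm_b\le48n^2B$. Hence

$$\|\chi Y_q-\tau\|^2\le\frac{\sum_bm_b^2}{16F_n^2}\le\frac{12n^3B}{F_n^2}\le CB\|q\|^3\le\frac{CBD}{\|q\|}.$$

Each direction has at least $N-B/2=(M-B)/3$ interior bonds, so $\|\chi Y_q\|^2\ge D(M-B)/3$. Now use $\|\Pi Y_q\|^2\ge\|\chi Y_q\|^2-\|\chi Y_q-\tau\|^2$ and the boundedness of $\|q\|$. ∎

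Appendix B completes the proof of Theorem 3 and constructs the matching designs. Equal triangles of side about $4\ell$ achieve the order in Eq. (10). For Eq. (11), it suffices to cut a fraction of order $\xi/\ell$ of the material into pieces of size proportional to $\xi$, and to leave the rest in large pieces.

### C. Peak stress and graded interfaces

Now allow any stiffnesses $k_b\le1$, bounded away from zero, with $k_b=1$ on $I$. Apply uncorrelated prestress to any finite set of bonds containing $I$. This includes a graded layer around a stiff core, whether or not the layer is prestressed.

**Theorem 4.** *As $M\to\infty$, uniformly over shapes and gradings,*

$$\sqrt{(1-B/M)_+}-o(1)\le\frac{\langle\max_{b\in I}|t_b|\rangle}{\sqrt{\frac23\ln M}}\le1+o(1). \tag{14}$$

*Proof.* We have $t=-G\delta$, where $G$ is symmetric and $(\delta,G\delta)=\min_e\sum_bk_b(e_b-\delta_b)^2$. Since $k_b\le1$, we get $0\le G\le P$. The stress covariance therefore satisfies $\Sigma\le G^2\le P$. Every bond has variance at most $1/3$, and the Gaussian maximal inequality gives $\langle\max_I|t_b|\rangle\le\sqrt{\frac23\ln2M}$.

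Put $v=(1-B/M)/3$ and $\eta=1/\ln M$. We may assume $v>2\eta$, since otherwise the lower bound is trivial. By Eqs. (4) and (5), the mean variance on $I$ is at least $v$. Hence at least $3\eta M$ interior bonds have variance at least $v-\eta$.

Also $\sum_{b'}\Sigma_{bb'}^2\le\Sigma_{bb}\le1/3$. Each row of $\Sigma$ thus has at most $\eta^{-2}$ entries of modulus above $\eta$. Greedy selection gives $m\ge\eta^3M$ interior bonds with $\langle(t_b-t_{b'})^2\rangle\ge2(v-2\eta)$ for all distinct pairs.

The Sudakov–Fernique inequality [10] says that, for centered Gaussian vectors, larger mean-square increments give a larger expected maximum. Comparison with independent variables gives

$$\langle\max_I|t_b|\rangle\ge(1-o(1))\sqrt{2(v-2\eta)\ln m}.$$

Since $\ln m\sim\ln M$, the result follows. ∎

### D. Geometric nonlinearity

The stress floor survives when exact bond lengths are used, uniformly in system size. Restore $\beta\le1$ and put $e_{ij}=|r_i-r_j|-1$, where $r_i$ are the deformed positions. Let $N_w$ count the nodes of $\Omega$ whose six neighbors all lie in $\Omega$. If $\Omega$ consists of $p$ triangulated disks, Euler's formula gives $N_w=(M-B)/3+3p$.

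**Proposition 5.** *Let the prestress be uncorrelated, and let the positions be any measurable function of it. Suppose there is no folding, in the sense that the six angles at each of these $N_w$ nodes sum to $2\pi$. Then $S\ge N_w/M-C\beta^{1/4}$.*

The proof is in Appendix C. It does not assume equilibrium, so it also applies to constrained or incomplete relaxation.

## IV. Discussion

*Interface bonds have a limited capacity.* Theorem 1 proves a quantitative form of the mechanism proposed in Ref. [1]. Each interface bond removes at most $\gamma_*<1/3$ from the summed mean-square stress. As $\epsilon\to0$ at fixed shape, Eqs. (3) and (4) give

$$S\to\tfrac13(1-B/M)+N_0/M .$$

Each separate rigid piece contributes three to $N_0$. In this limit, and at fixed $M$ and $B$, splitting a rigid inclusion slightly raises the stress. Under uncorrelated prestress, the benefit of partitioning comes from the added interface.

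*Comparison with the simulations.* Reference [1] reports the mean absolute interior stress $s_{\rm int}$. For uncorrelated prestress, each $t_b$ is Gaussian with variance at most $1/3$, so

$$\sqrt{6/\pi}\,S\le\frac{s_{\rm int}}{k_{\rm in}\beta}\le\sqrt{2S/\pi}.$$

Their unconstrained partitioning runs have $k_{\rm in}\beta=1$, $\epsilon=0.1$ and $N=821$. We take $M=3N-B/2$. Their larger listed value of $M$ would only raise the lower bounds.

| Design | $B$ | Harmonic bounds on $s_{\rm int}$ | Reported in Ref. [1] |
|---|---|---|---|
| One disk | 210 | 0.419 to 0.461 | 0.446 |
| Four disks | 424 | 0.374 to 0.461 | 0.037 |

The single disk agrees with the theory. The twelvefold drop for four disks is impossible in the harmonic model. Proposition 5 also excludes it for unfolded nonlinear networks at small $\beta$, although we have not evaluated its constant for their value $\beta=0.1$. Their exterior mean rises from 0.005 to 0.115 between these two runs, which suggests that some stiff bonds were tallied as exterior. We have not seen their code and cannot confirm this.

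*Contrast and correlation set the subdivision scale.* By Eq. (11), the best possible gain is small while $\ell\gg\xi$. Below $\ell\sim\xi$, the optimal mean-square stress falls in proportion to $\ell$. It reaches a floor of order $\epsilon^2$ at $\ell\sim\epsilon^2\xi$, unless the lattice spacing is reached first. Further subdivision gains at most a constant factor.

*Grading does not remove bulk extremes.* When $B/M\to0$, Theorem 4 gives the peak $k_{\rm in}\beta\sqrt{\frac23\ln M}$ to leading order for every shape and grading. The grading test in Ref. [1] used uniform prestress, which that theorem does not cover. We have also not treated diluted networks or fracture.

The results give three design rules:

- For uncorrelated misfit, budget interface bonds. Halving the mean-square stress requires $B\ge M/2$.
- For correlated misfit, use compact pieces smaller than $\xi$, down to about $\xi(k_{\rm out}/k_{\rm in})^2$.
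- To lower the leading-order peak caused by uncorrelated misfit, make the interface proportional to the amount of stiff material.

## Appendix A: Straight interfaces

### A1. Reduction to a half-plane

This step is a localization of Szegő–Widom type [11]. Write $h(\lambda)=\lambda(1-\lambda)\tilde h(\lambda)$, with $\tilde h$ continuous on $[0,1]$, and put $v_b=\chi P1_b$. Then

$$\operatorname{Tr}h(A)=\sum_{b\notin I}(v_b,\tilde h(A)v_b).$$

The $m$th derivatives of the symbol of $P$ are $O(\|q\|^{-m})$. A dyadic decomposition therefore gives $P_{bb'}=O(|R_b-R_{b'}|^{-2})$. There are $O(n|z|)$ pairs $b\notin I$, $b'\in I$ with separation $z$. Bonds farther than $R$ from the polygon thus contribute $O(n/R)$.

Among the remaining bonds, those within $\sqrt n$ of a corner contribute $o(n)$. Seen from any other such bond, $\chi$ converges strongly to the indicator of a half-plane. Hence $v_b$ converges in norm and $\tilde h(A)$ converges strongly.

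Letting $n\to\infty$ and then $R\to\infty$ shows that the trace per unit perimeter tends to its half-plane value. There are two interface bonds per unit length.

### A2. Half-plane spectrum

Let the stiff rows be $j\ge0$. Fix a wave number $q\in(0,\pi]$ along the rows, and put $\omega=\cos(q/2)$. Negative $q$ gives the same spectrum.

By Eq. (13) with $n=1$, every self-stress at this wave number is a sum of unit wheels with square-summable row amplitudes $\phi_j$. The horizontal bond in row $j$ has squared tension $(\phi_{j-1}-2\omega\phi_j+\phi_{j+1})^2$. The two slanted bonds between rows $j$ and $j+1$ together contribute $Z(\phi_j,\phi_{j+1})$, where

$$Z(u,v)=8(1-\omega^2)(u^2+v^2-2\omega uv).$$

These forms have real coefficients, so real amplitudes suffice.

The nonzero eigenvalues of $A$ are those of $P\chi P$. Amplitudes supported on $j\ge1$ give eigenvalue one, and those supported on $j\le-2$ give zero. The orthogonal complement is two-dimensional. It consists of the self-stresses of least norm with prescribed $(\phi_{-1},\phi_0)=(u,v)$.

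The definition of $\rho$ gives $4(1-\omega^2)=(\rho-1)(\rho^3-1)/\rho^2$. We claim that the least interior squared norm is

$$H(u,v)=(1-\rho^{-3})\Big[u^2-\frac{4\omega\rho}{\rho+1}uv+\rho(\rho^2-2\rho+2)v^2\Big].$$

The form in brackets has determinant $(\rho-1)^2(\rho+1)>0$, so $H$ is positive. With $\zeta=2\omega(\rho^2+1)/[\rho^2(\rho+1)]$, comparing coefficients gives

$$(u-2\omega v+z)^2+Z(v,z)+H(v,z)=H(u,v)+\rho^3(z-\zeta v+\rho^{-3}u)^2 .$$

Summing over rows shows that every square-summable sequence costs at least $H(u,v)$. The sequence that makes each final square vanish costs at most $H(u,v)$. It is square-summable because $Z$ is positive definite. This proves the claim.

The least total squared norm is

$$T=H(u,v)+H(v,u)+Z(u,v)=(\rho^3-1)\big[(1+\rho^{-3})(u^2+v^2)-2\zeta uv\big].$$

The two remaining eigenvalues solve $\det(H-\lambda T)=0$, which simplifies to Eq. (8).

By symmetry, $2=2(\lambda_++\lambda_-)+\operatorname{tr}(T^{-1}Z)$. Averaged over $q$, the last term is the sum of $P_{bb}$ over two interface bonds, namely $2/3$. Hence $\lambda_++\lambda_-$ has mean $2/3$. Averaging $\frac12[h(\lambda_+)+h(\lambda_-)]$ now gives Eq. (7).

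Put $X=\rho^2+\rho+1$. At $\lambda=2/3$, the left side of Eq. (8) is

$$\frac29(X-6)+\frac{\rho+1}{X}\ge\frac{2(X-3)^2}{9X}\ge0 .$$

The roots sum to at most one, so both are at most $2/3$. Convexity gives $g(\lambda_\pm)\le\frac32\lambda_\pm\,g(\frac23)$, and hence $\gamma\ge\frac13-\frac12g(\frac23)$. With Theorem 1, this proves Eq. (9). ∎

## Appendix B: Correlated prestress

### B1. The bulk value

We have $\psi-1=2s_1s_2s_3(s_1+s_2+s_3)/D$ and $|s_1+s_2+s_3|=4\prod_j|\sin(\alpha_j/2)|$. Therefore $|\psi-1|\le(\alpha_1\alpha_2\alpha_3)^2/D$, and $|\alpha_1\alpha_2\alpha_3|\le|q|^3/32$.

For $|q|\le2$, Eq. (1) gives $D\ge(\frac3{16}|q|^2\sin^21)^2\ge9|q|^4/512$. In that disk,

$$|\psi-1|\le|q|^2/18,\qquad\text{so}\qquad\psi\ge7/9 .$$

Also $\mu(|q|>r)=(1+\xi^2r^2)^{-1/2}$. It follows that

$$S_\infty\ge\tfrac7{27}(1-5^{-1/2})>\tfrac17,\qquad\lim_{\xi\to\infty}S_\infty=\tfrac13. \tag{B1}$$

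### B2. Bounds for all shapes

Since $\operatorname{Tr}(\Gamma\Pi)=\int\|\Pi E_q\|^2d\mu$, Eqs. (5) and (12) give

$$S\ge\frac13\int\psi(q)\Big(1-\frac{C_0B}{M\|q\|}\Big)_+d\mu. \tag{B2}$$

The first Brillouin zone contributes at most $\xi$ to $\int d\mu/\|q\|$. The other zones contribute $O(1/\xi)$, because the density of $\mu$ is at most $1/(2\pi\xi|q|^3)$ and $1/\|q\|$ is integrable over each zone. Hence $S\ge S_\infty-C\xi B/M$. This proves the last statement of Theorem 3 and the upper bound in Eq. (11).

For the lower bound in Eq. (10), assume $B\le M/\ell$ with $\ell\ge2$.

If $\ell\ge2C_0$, restrict Eq. (B2) to the annulus $2C_0/\ell\le|q|\le2$. Since $\mu(|q|>2)\le\sqrt{2/5}\,\mu(|q|>1)$, the annulus has measure at least $c\,\mu(|q|>2C_0/\ell)$. Thus $S\ge c\min(1,\ell/\xi)$.

If $\ell<2C_0$, note that the midpoints are distinct points of the lattice with spacing $1/2$. The density of $\mu$ is at least $c/\xi$ on its Brillouin zone, so Parseval's identity gives $\Gamma\ge c/\xi$. Since $N_s\ge M/6$, Eq. (5) again gives $S\ge c\min(1,\ell/\xi)$.

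It remains to show $S\ge c\epsilon^2$. For $\xi\le16$ this follows from the bound just proved. For $\xi>16$, let $\theta$ be the underlying Gaussian field at the nodes of $\Omega$, and zero elsewhere. Then

$$\langle\|\delta-J\theta\|^2\rangle\le\frac B4+\frac M\xi\le\frac{3M}{16},\qquad\langle\|PJ\theta\|^2\rangle\ge\frac{2N}3\ge\frac{2M}9,$$

where the second estimate uses Eq. (2). Since $2/9>3/16$, the triangle inequality gives $\langle(\delta,A\delta)\rangle=\langle\|P\delta\|^2\rangle\ge cM$. By Cauchy–Schwarz,

$$MS\ge\epsilon^2\langle\|A\delta\|^2\rangle\ge\epsilon^2\langle(\delta,A\delta)\rangle^2/M\ge c\epsilon^2M .$$

### B3. Triangular pieces

Let $\Omega$ be an equilateral lattice triangle of side $n$. It has $M=3n(n+1)/2$ and $B=6(n+1)$, so $M/B=n/4$.

We first show that every eigenvalue of $A$ other than one is at most $1-\kappa$, for a universal $\kappa>0$. A vector $v$ on $I$ with $\Pi v=0$ is the elongation of a displacement $u$ of $\Omega$. Apply Korn's and Poincaré's inequalities to the piecewise linear interpolant of $u$. After subtracting an infinitesimal rigid motion,

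$$\sum_{ij\in I}|u_i-u_j|^2+n^{-2}\sum_{i\in\Omega}|u_i|^2\le C\|v\|^2 .$$

The constant is independent of $n$ by scaling.

Extend each component of $u$ by repeated reflection in the sides, which are symmetry lines of the lattice. Multiply by a cutoff of slope $1/n$ that equals one on the triangle and vanishes beyond distance $n$. This gives a compatible $e$ with $\chi e=v$ and $\|e\|^2\le\|v\|^2/\kappa$. Then

$$\|v\|^2=(v,e)\le\|(1-P)v\|\,\|e\|,$$

so $(v,Av)\le(1-\kappa)\|v\|^2$, as claimed.

The constant vector $\mathbf 1$ on $I$ is a dilation, so $\Pi\mathbf 1=0$. Fix $b_0\in I$ and write $\delta=\delta_{b_0}\mathbf 1+\delta'$, where $\langle\delta_b'^2\rangle\le2n/\xi$. Equation (3) gives

$$\sqrt S\le\frac{\|f(A)\mathbf 1\|}{\sqrt M}+\sqrt{\frac{2n}\xi}\le\frac\epsilon\kappa+\sqrt{\frac{2n}\xi}. \tag{B3}$$

Also $S\le1$ always. Taking $n=\lceil4\ell\rceil$ proves the upper bound in Eq. (10).

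The same argument applies to any finite array of such triangles at mutual distance at least $4n$, because the extensions do not overlap. This design therefore works at a fixed area fraction.

### B4. Mixed designs

For every $\xi\ge1$ we first find a small piece with

$$c\xi\le\ell_1:=M/B\le\xi,\qquad S\le S_\infty-c .$$

For a triangle, the spectral gap, the bound $f(\lambda)\le\lambda$ and Eq. (2) give

$$\|f(A)\mathbf 1\|^2\le(1-\kappa)\|P\mathbf 1\|^2\le(1-\kappa)\big(\sqrt N+\tfrac12\sqrt B\big)^2 .$$

Here we used that $\mathbf 1$ differs from $J1_\Omega$ only on interface bonds, where the difference is $1/2$. The right side is asymptotic to $(1-\kappa)M/3$.

Take $n=\lfloor\eta\xi\rfloor$ with a small universal $\eta$. By Eq. (B1) and the first inequality in Eq. (B3), this triangle works for all $\xi$ above a universal $\xi_0$. For $\xi\le\xi_0$, use a single bond, which has $\ell_1=1/10$ and $S\le1/9<1/7$.

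For very large triangles, $S\le\operatorname{Tr}(\Gamma A)/M\to S_\infty$, because $\Gamma$ has summable rows. Also $B/M\to0$.

When finitely many pieces are moved far apart, $A$ tends to a block diagonal matrix. By Eq. (3), $S$ then tends to the average of their separate values, weighted by $M$.

For $\ell\ge\xi$, place a fraction approaching $\ell_1/(2\ell)$ of the stiff bonds in small pieces, and the rest in very large triangles. Then $B/M\to1/(2\ell)$, so the design is admissible, and

$$S\le S_\infty-c\xi/\ell+o(1).$$

This completes the proof of Theorem 3. ∎

## Appendix C: Exact bond lengths

Let $w_x$ be one of the $N_w$ unit wheels in $I$, and let $|e|_x$ be the Euclidean norm of $e$ on its bonds. Expanding the angle sum by the law of cosines, as in Ref. [5], gives $(w_x,e)=O(|e|_x^2)$ for small $|e|_x$. Since $|(w_x,e)|\le\sqrt{12}\,|e|_x$ always,

$$|(w_x,e)|\le C|e|_x^{3/2}$$

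for elongations of any size.

Let $W$ have these wheels as columns. For $0<\nu\le1$, put

$$\phi=(W^TW+\nu)^{-1}W^T\delta,\qquad Q=W(W^TW+\nu)^{-1}W^T .$$

Then $0\le Q\le1$ and $Q\delta=W\phi$. Expanding $\|\chi t+Q\delta\|^2\ge0$ gives

$$\|\chi t\|^2\ge(\delta,Q\delta)-2\sum_x\phi_x(w_x,e). \tag{C1}$$

The matrix $W^TW$ is a principal block of the lattice operator with symbol $16D$. For a positive definite operator, the inverse of a principal block is at most the same block of the inverse. Since $D\ge c\|q\|^4$, each diagonal entry of $(W^TW+\nu)^{-1}$ is at most $C\nu^{-1/2}$. Hence

$$\langle(\delta,Q\delta)\rangle=\beta^2\operatorname{Tr}Q\ge\beta^2N_w(1-C\sqrt\nu).$$

Each bond lies in at most four wheels, so $N_w\le M/3$ and we may assume $S\le1$. Then $\sum_x\langle|e|_x^2\rangle\le16M\beta^2$. Each $\phi_x$ is Gaussian with variance at most $\beta^2/(4\nu)$. Hölder's inequality bounds the mean of the last term in Eq. (C1) by

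$$C\Big(\sum_x\langle\phi_x^4\rangle\Big)^{1/4}\Big(\sum_x\langle|e|_x^2\rangle\Big)^{3/4}\le CM\beta^{5/2}\nu^{-1/2}.$$

Thus $S\ge N_w/M-C\sqrt\nu-C\sqrt{\beta/\nu}$. Taking $\nu=\sqrt\beta$ proves Proposition 5. ∎
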